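\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{st}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{rmk}{Remark}[section]
\newtheorem{rmks}[rmk]{Remarks}

\newcommand{\Cc}{C_c^{\infty}}
\newcommand{\ho}{\mathbin{\widehat{\otimes}}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\sq}{\mathfrak{s}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\un}{\underline}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\rmap}{\longrightarrow}
\newcommand{\eop}{\hfill$\Box$\par\medskip}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}

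\begin{document}

\title{Convolution algebras of Morita equivalent groupoids and their cyclic homology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

This paper contains three theorems on the way in which the smooth convolution algebra $\Cc(G)$ depends on the Lie groupoid $G$. In non-commutative geometry this algebra stands for the orbit space of $G$, so its invariants ought to depend only on the Morita class of $G$. Crainic and Moerdijk \cite{CM} proved this for the Hochschild, cyclic and periodic cyclic homology of groupoids with discrete isotropy groups, and conjectured that it holds for all smooth groupoids.

Our first theorem proves the conjecture, with no assumption on the isotropy and no Hausdorff assumption. The closest earlier result is due to Aretz and Blohmann \cite{AB}, who showed that Morita equivalent groupoids have Morita equivalent complete bornological convolution algebras, and that these algebras are quasi-unital. For Hausdorff groupoids the conjecture is only a short step from their work. For non-Hausdorff groupoids, which are common in foliation theory, $\Cc(G)$ is in general not separated, and we give a direct argument covering both cases.

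Our second theorem shows that much more is true. If two Morita equivalent groupoids have compact spaces of objects and no orbits of dimension zero, then their convolution algebras are \emph{isomorphic}. Without compactness they become isomorphic after passing to finite matrices. The main step is that $\Cc(G)$ absorbs the algebra of smoothing operators exactly when $G$ has no orbit of dimension zero. The $C^*$-algebraic models for these statements are the stable isomorphism theorem of Brown, Green and Rieffel \cite{BGR} and the stability theorems of Hilsum and Skandalis \cite{HS} and of Debord and Skandalis \cite{DS}. In our setting there is no functional calculus, and compact supports have to be preserved.

Our third theorem concerns the tensor product. The conjecture, like the computations for \'etale groupoids \cite{BN,Cr}, refers to completed tensor products. One can also regard $\Cc(G)$ as an abstract ring and use algebraic tensor products. This is the theory which is relevant to algebraic $K$-theory \cite{CT}. Francis \cite{Fr} established excision for algebraic tensor products, but the groups themselves are hard to compute (compare \cite{Co}). We prove that, in the absence of orbits of dimension zero, \emph{the homology of the abstract ring coincides with the continuous homology}. The proof adapts to Hochschild complexes a method of summing series which comes from the solid and gaseous modules of Clausen and Scholze \cite{CS}. No knowledge of that theory is needed.

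Section \ref{s1} fixes the notation and introduces a calculus of operators used throughout. The results are stated in Section \ref{s2}. Sections \ref{s3}, \ref{s4} and \ref{s5} contain the proofs of the three theorems, in this order. The first two of these sections are independent of each other.

\section{Preliminaries}\label{s1}

We refer to \cite{MM} for groupoids and to \cite{Lo} for cyclic homology.

\paragraph{Groupoids:} Manifolds are second countable, and their components may have different dimensions. For a smooth groupoid $G$, with source $s$ and target $t$, the space of objects $G_0$ is Hausdorff, but the space of arrows $G_1$ need not be. The tangent spaces to the orbits are the images of the anchor map $\alpha$ of the Lie algebroid. A Morita equivalence between $G$ and $H$ is given by a principal bibundle $P$. Its \emph{linking groupoid} is the smooth groupoid $L=G\sqcup P\sqcup P^{-1}\sqcup H$ over $G_0\sqcup H_0$. Both $G_0$ and $H_0$ meet every orbit of $L$. We write $\T=\RR/\mathbb{Z}$, and $R=\T\times\T$ for the pair groupoid of the circle.

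\paragraph{Compact supports:} For a non-Hausdorff manifold $X$ we use, as prescribed in \cite{CM}, the space $\Cc(X)$ of \cite[Appendix]{CMh}. It is the usual space if $X$ is Hausdorff, and every countable open cover of $X$ gives an exact Mayer--Vietoris sequence
\begin{equation}\label{MV}
\cdots\rmap\bigoplus_{i<j}\Cc(U_i\cap U_j)\rmap\bigoplus_i\Cc(U_i)\rmap\Cc(X)\rmap0 .
\end{equation}
Multiplication by smooth functions, extension by zero, restriction to closed submanifolds and integration along fibers are defined chart by chart. We put $\Cc(X)\ho\Cc(Y)=\Cc(X\times Y)$; for Hausdorff manifolds this is the completed inductive tensor product. A map out of $\Cc(X)$ is defined \emph{with parameters} if it acts on the first variable of $\Cc(X\times P)$ for every manifold $P$. This is so for the operations just listed, and for continuous linear maps in the Hausdorff case. All identities between such maps below hold with parameters.

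We write $\sq$ for the Fr\'echet space of rapidly decreasing sequences. By Fourier series and partitions of unity, $\Cc(X)$ is a continuous retract of $\bigoplus_{\N}\sq$ whenever $X$ is Hausdorff.

\paragraph{Convolution algebras and cyclic homology:} The $*$-algebra $\Cc(G)$ is defined with half-densities, as in \cite{CM}. After trivializing them, the product is
\[ (ab)(\gamma)=\int_{t(g)=t(\gamma)}a(g)\,b(g^{-1}\gamma)\,dg \]
for a left Haar system. The algebra $\K=\Cc(R)$ consists of the rapidly decreasing matrices, and $\Cc(G\times R)=\K\ho\Cc(G)$. Let $\M$ be the algebra of continuous operators on $\sq$ having a continuous adjoint. It contains $\K$ as an ideal. We denote finite matrices of arbitrary size by $M_\infty$.

For $A=\Cc(G)$, the spaces $A^{\ho(n+1)}$ carry the boundaries $b$, $b'$ and the cyclic operator, and the cyclic bicomplex defines $HH_*(A)$, $HC_*(A)$ and $HP_*(A)$. Replacing $\ho$ by the algebraic tensor product over $\Q$, denoted $\otimes$, we obtain groups $HH^{\alg}_*(A)$, $HC^{\alg}_*(A)$ and $HP^{\alg}_*(A)$, which depend only on the ring $A$. There is an evident \emph{comparison map} $c$ from the algebraic to the continuous groups. In either setting, $A$ is \emph{$H$-unital} if the $b'$-complex is acyclic. For $H$-unital algebras, a map which commutes with the faces and the cyclic operators, and is a quasi-isomorphism for $b$, induces isomorphisms in all three homologies.

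\paragraph{Operators:} Fix a smooth groupoid $L$. A \emph{base} is a Hausdorff manifold $X$ with a smooth map $f:X\to L_0$ transverse to the orbits. It is \emph{full} if $f(X)$ meets every orbit. For bases $X$ and $Y$ put
\[ L(X,Y)=\{(x,g,y): t(g)=f(x),\ s(g)=f(y)\},\qquad A_{XY}=\Cc(L(X,Y)). \]
These are sets of arrows in a pullback of $L$. Hence $t:L(X,Y)\to X$ and $s:L(X,Y)\to Y$ are submersions, and there are convolution products $A_{XY}\ho A_{YZ}\to A_{XZ}$. If $F$ is a Hausdorff manifold, then $X\times F$ is a base through the projection to $X$.

The \emph{elementary operators} $v:X\to Y$ are the following maps $A_{XZ}\to A_{YZ}$, defined for all bases $Z$, together with their adjoints.
\begin{enumerate}[(a)]
\item Let $p:Y\to X$ be a submersion over $L_0$, and $u$ a smooth half-density along its fibers whose support is proper over $X$. Put $v_u(a)=u\cdot p^*a$ and $v_u^*(b)=p_!(\bar ub)$. Then $v_u^*v_u$ is multiplication by $p_!(|u|^2)$. Multiplication by a function on $X$ is the case $p=\id$.
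\item Let $\gamma:X\to L_1$ be smooth, with $\gamma(x):f(x)\to f'(x)$. Then $(x,g,z)\mapsto(x,\gamma(x)g,z)$ induces a unitary $(X,f)\to(X,f')$.
\item Let $F$ be a finite disjoint union of tori, at least one of positive dimension. Listing the characters by increasing length identifies $C^\infty(F)$ with $\sq$ and preserves the $L^2$-product. For two such manifolds this gives a unitary $X\times F\to X\times F'$.
\end{enumerate}
An \emph{operator} is obtained from elementary ones by composition, linear combination, and sums $\sum\chi_iv_i\chi_i'$, where $\{\chi_i\}$ and $\{\chi_i'\}$ are families of smooth functions with locally finite supports. An operator $v$ gives an operator $v\times1:X\times F\to Y\times F$. Operators are defined with parameters, and also act on the right by $av^*=(va^*)^*$. The two actions commute, and
\[ (va)b=v(ab),\qquad (av)b=a(vb),\qquad a(bv)=(ab)v . \]
These rules are immediate for elementary operators, and hence hold in general. Thus an \emph{isometry} $v:X\to Y$ (meaning $v^*v=1$) defines a $*$-homomorphism
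\[ \Ad v:A_{XX}\rmap A_{YY},\qquad a\mapsto vav^*, \]
which acts on all completed tensor powers. We write $X\preceq Y$ if there is an isometry, and $X\simeq Y$ if there is a unitary.

\section{Main results}\label{s2}

We begin with the statement conjectured in \cite{CM}.

\begin{st}\label{t1}
Let $L$ be the linking groupoid of a Morita equivalence between arbitrary smooth groupoids $G$ and $H$. The inclusions of $\Cc(G)$ and $\Cc(H)$ into $\Cc(L)$ induce isomorphisms
\[ HC_*(\Cc(G))\cong HC_*(\Cc(L))\cong HC_*(\Cc(H)), \]
and the same is true for $HH_*$ and $HP_*$.
\end{st}

Next we compare the algebras themselves. The isomorphisms below are $*$-isomorphisms of the form $\Ad v$.

\begin{st}\label{t2}
Let $G$ and $H$ be smooth groupoids.
\begin{enumerate}[(i)]
\item The complex algebras $\Cc(G)$ and $\K\ho\Cc(G)$ are isomorphic if and only if $G$ has no orbit of dimension zero.
\item If $G$ and $H$ are Morita equivalent, then $M_\infty(\K\ho\Cc(G))\cong M_\infty(\K\ho\Cc(H))$. If $G_0$ and $H_0$ are compact, $M_\infty$ can be omitted.
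\end{enumerate}
In particular, if $G$ and $H$ are Morita equivalent and have no orbits of dimension zero, then $M_\infty(\Cc(G))\cong M_\infty(\Cc(H))$. If moreover $G_0$ and $H_0$ are compact, then
\[ \Cc(G)\cong\Cc(H). \]
\end{st}

The last theorem identifies the algebraic and the continuous homologies.

\begin{st}\label{t3}
For every smooth groupoid $G$, the trace of $\K$ induces an isomorphism
\[ HC^{\alg}_*(\Cc(G\times R))\cong HC_*(\Cc(G)). \]
If $G$ has no orbit of dimension zero, then the comparison map
\[ c:HC^{\alg}_*(\Cc(G))\rmap HC_*(\Cc(G)) \]
is an isomorphism. Both statements also hold for $HH_*$ and $HP_*$.
\end{st}

For instance, the computations of \cite{BN,Cr,CMh} now give the algebraic cyclic homology of the holonomy groupoid of any foliation of positive dimension. The hypothesis on the orbits cannot be dropped:

\begin{prop}\label{p1}
If $G$ has a closed orbit of dimension zero, then $c$ is not injective on $HH_1^{\alg}(\Cc(G))$.
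\end{prop}

\begin{rmks}\rm
(i) The orbits of a proper groupoid are closed, so for proper groupoids the condition in Theorem \ref{t3} is necessary and sufficient. We do not decide whether $c$ can be an isomorphism when there are orbits of dimension zero but none of them is closed.

\medskip
(ii) Theorem \ref{t1} is false for the algebraic groups. The groupoid $R$ is equivalent to a point, but $HH_1^{\alg}(\K)=0$, whereas $HH_1^{\alg}(\C)=\Omega^1_{\C/\Q}\neq0$. This also explains the ground field $\Q$. If the Hochschild homology of $\K$ with algebraic tensor products over $\C$ were just $\C$, the change of rings spectral sequence would give $HH^{\alg}_1(\K)=\Omega^1_{\C/\Q}$.

\medskip
(iii) We shall see that $\Cc(G)$ is an $H$-unital $\Q$-algebra when $G$ has no orbit of dimension zero. Such algebras satisfy excision in algebraic $K$-theory \cite{SW}, so their $K$-groups are unchanged by $M_\infty$. By Theorem \ref{t2}, all the algebraic $K$-groups of $\Cc(G)$ are therefore Morita invariant within this class of groupoids.
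\end{rmks}

\section{Proof of the invariance theorem}\label{s3}

We first construct a right linear section of the product. For Hausdorff groupoids, this is a form of the projectivity proved in \cite{AB}.

\begin{lem}\label{section}
Let $X$ and $Y$ be bases, with $Y$ full. There are a Hausdorff manifold $O$, a local diffeomorphism $O\to L(X,Y)$, and, for all bases $Z$, maps with parameters
\[ \sigma:A_{XZ}\rmap\Cc(O)\ho A_{YZ} \]
such that $\sigma(ab)=\sigma(a)b$ and $m\sigma=\id$. Here $m$ is the natural map $\Cc(O)\to A_{XY}$ followed by convolution.
\end{lem}

\paragraph{Proof:} The submersion $t:L(X,Y)\to X$ is onto. So we can choose charts $O_i\cong\RR^{r_i}\times Y_i$ of $L(X,Y)$, in which $s$ is the projection to an open set $Y_i\subset Y$, and functions $\theta_i\in\Cc(O_i)$, such that the sets $t(\supp\theta_i)$ are locally finite and
\[ \sum_i\int_{t(g)=x}\theta_i(g)\,dg=1\qquad(x\in X). \]
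Take $\chi_i\in\Cc(Y_i)$ equal to $1$ on $s(\supp\theta_i)$. For $g\in O_i$ and $y\in Y_i$, let $g[y]\in O_i$ be the arrow with source $y$ and the same first coordinate as $g$. Put $O=\coprod O_i$, and for $g\in O_i$ define
\[ \sigma(a)(g,h)=\chi_i(s(g))\,\theta_i(g')\,a(g'h),\qquad g'=g[t(h)], \]
extended by zero for $t(h)\notin Y_i$. Only finitely many $i$ contribute.

In the coordinates $(s(g),g',g'h)$, this is the exterior product of $\chi_i$ with the restriction of $\theta_i\otimes a$ to a closed submanifold. Hence it has compact support, and makes sense in the non-Hausdorff case and with parameters. If $s(g)=t(h)$ then $g'=g$, and the normalization of the $\theta_i$ gives $m\sigma=\id$. Finally, $g'$ depends on $h$ only through $t(h)$, and left translation by $g'$ commutes with right convolution. Thus $\sigma(ab)=\sigma(a)b$. \eop

Regard $\sigma$ as a map into $A_{XY}\ho A_{YZ}$. Applied to the first factor, it is a contracting homotopy for the augmented bar complex
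\begin{equation}\label{bar}
\cdots\stackrel{b'}{\rmap}A_{XY}\ho A_{YY}\ho A_{YZ}\stackrel{b'}{\rmap}A_{XY}\ho A_{YZ}\rmap A_{XZ}\rmap0 .
\end{equation}
So (\ref{bar}) is exact with parameters if $Y$ is full. In particular we recover the $H$-unitality of convolution algebras in the continuous setting \cite[Proposition 2]{CM}.

\begin{lem}\label{iso}
If $v:X\to Y$ is an isometry between full bases, then $\Ad v$ induces isomorphisms in $HH_*$, $HC_*$ and $HP_*$.
\end{lem}

\paragraph{Proof:} We use the double complex of Dennis and Waldhausen,
\[ D_{pq}(X,Y)=A_{XY}\ho A_{YY}^{\ho p}\ho A_{YX}\ho A_{XX}^{\ho q}. \]
Its factors are arranged on a circle, and its faces multiply neighboring factors. It has augmentations to the Hochschild complexes of $A_{XX}$ and $A_{YY}$, namely
\begin{align*}
\epsilon(x,y,b_1,\dots,b_q)&=(xy,b_1,\dots,b_q) &&(p=0),\\
\epsilon'(x,a_1,\dots,a_p,y)&=(yx,a_1,\dots,a_p) &&(q=0).
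\end{align*}
The augmented rows and columns are complexes (\ref{bar}) with parameters, so $\epsilon$ and $\epsilon'$ are quasi-isomorphisms. The same applies to $D(X,X)$. Now
\[ \phi(x,a_1,\dots,a_p,y,b_1,\dots,b_q)=(xv^*,va_1v^*,\dots,va_pv^*,vy,b_1,\dots,b_q) \]
defines a chain map $D(X,X)\to D(X,Y)$, with $\epsilon\phi=\epsilon$ and $\epsilon'\phi=(\Ad v)\epsilon'$. The first equation shows that $\phi$ is a quasi-isomorphism, and the second then shows that $\Ad v$ is one. Both algebras are $H$-unital, and the lemma follows. \eop

\paragraph{Proof of Theorem \ref{t1}:} The manifolds $G_0$, $H_0$ and $L_0$ are full bases for $L$. Extension by zero from the open and closed subset $G_0$ is an isometry $v:G_0\to L_0$, and $\Ad v$ is the inclusion of $\Cc(G)$ in $\Cc(L)$. Apply Lemma \ref{iso}, and do the same for $H$. \eop

\section{Proof of the isomorphism theorem}\label{s4}

We shall construct isometries, and turn them into unitaries by the familiar device of Eilenberg and Pe\l czy\'nski:

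\begin{lem}\label{swindle}
If $X\preceq Y$ and $X\simeq X\sqcup X$, then $Y\simeq Y\sqcup X$.
\end{lem}

\paragraph{Proof:} Let $v:X\to Y$ be an isometry, and let $w_1,w_2$ be the components of a unitary $X\to X\sqcup X$. The operator $Y\to Y\sqcup X$ with components $1-vv^*+vw_1v^*$ and $w_2v^*$ is unitary. \eop

\begin{lem}\label{local}
Let $X$ and $Y$ be bases and let $\lambda\in\Cc(X)$ be real. Suppose that every point of $\supp\lambda$ is joined to $Y$ by an arrow. Then there is an operator $v:X\to Y\times\T$ of the form $v=\chi v'\lambda$, with $\chi\in\Cc(Y)$, such that $v^*v=\lambda^2$.
\end{lem}

\paragraph{Proof:} Choose finitely many charts $O_j$ of $L(Y,X)$ whose sources cover $\supp\lambda$, and which embed over $Y$ as open subsets of $Y\times\T^{r_j}$. Let $O=\coprod O_j$ and $F=\T\sqcup\coprod\T^{r_j}$, so that $O$ is open in $Y\times F$. Choose a compactly supported half-density $u$ along the fibers of $s:O\to X$ with $s_!(|u|^2)=1$ on $\supp\lambda$, and $\kappa\in\Cc(O)$ equal to $1$ on $\supp u$. Let $v$ be the composite
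\[ X\stackrel{v_u\lambda}{\rmap}(O,fs)\simeq(O,ft)\stackrel{v_\kappa^*}{\rmap}Y\times F\simeq Y\times\T . \]
The first unitary is of type (b), for the tautological map $O\to L_1$, and the second is of type (c). The operator $v_\kappa^*$ multiplies by $\kappa$ and extends by zero, so it is isometric on functions supported over $\supp u$. Hence $v^*v=\lambda^2$. Moreover $v=\chi v$ if $\chi=1$ on $t(\supp\kappa)$. \eop

For foliations, Hilsum and Skandalis \cite{HS} use disjoint flow boxes around a transversal. When the dimension of the orbits varies, we separate the boxes by means of a generic function.

\begin{lem}\label{boxes}
Suppose $G$ has no orbit of dimension zero. Let $\{W_i\}$ be a locally finite family of relatively compact open sets in $G_0$, and let $C_i\subset W_i$ be compact. There are pairwise disjoint open sets $V_i\subset W_i$ and bases $T_i$ for $G$ such that every point of $C_i$ is joined to $T_i$ by an arrow, and $V_i\simeq T_i\times\RR$ by a unitary induced by a diffeomorphism and an operator of type (b).
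\end{lem}

\paragraph{Proof:} Cover $G_0$ by countably many open sets, each carrying a nowhere vanishing vector field $\xi$ which is the image under $\alpha$ of a section of the algebroid. On such a set, of dimension $n$, the equations $\xi h=\xi^2h=\dots=\xi^{n+1}h=0$ define a submanifold of codimension $n+1$ in the space of jets. By Thom's transversality theorem, there is a smooth function $h:G_0\to\RR$ whose jet avoids all these submanifolds. Then $h$ is not constant on any segment of a flow line of any $\xi$.

Thus the orbit of a point $x\in C_i$ contains a point $x'\in W_i$ with $\xi h(x')\neq0$. Rescale $\xi$ so that $\xi h=1$ near $x'$, and let $T$ be a small neighborhood of $x'$ in its level set. The flow of the right invariant vector field over $\xi$ gives an open interval $I$ and a smooth family of arrows $\gamma(y,\tau)$ with source $y$, for $(y,\tau)\in T\times I$. For small $T$ and $I$, the map $t\gamma$ is a diffeomorphism onto an open \emph{box} in $W_i$, on which $h=\tau$. The hypersurface $T$ is a base, and $\gamma$ identifies the box with the base $T\times I$. The orbits through $T$ form an open set containing $x$. So finitely many boxes suffice for each $C_i$.

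Each of the boxes obtained meets only finitely many others. Choose pairwise distinct points, one in each of the intervals $I$. Shrink the intervals around these points, so that boxes which met receive disjoint intervals. The new boxes are disjoint, and the hypersurfaces have not changed. Let $V_i$ be the union of the boxes chosen for $C_i$, and $T_i$ the disjoint union of their hypersurfaces. \eop

\paragraph{Proof of Theorem \ref{t2}:} We start with (ii). Let $L$ be the linking groupoid, $X=G_0$, $Y=H_0$ and $S=\T\times\N$. Choose a locally finite partition of unity $\{\lambda_i^2\}$ on $X$ with compact supports. Apply Lemma \ref{local} to each $\lambda_i$, and let the resulting operator take values in $Y\times\T\times\{i\}$. The sum is an isometry $X\to Y\times S$. If $X$ and $Y$ are compact, take instead $S=\T$ and $\lambda=1$.

In both cases (c) shows that, for any base $Z$, both $Z\times S\times S$ and $Z\times(S\sqcup S)$ are unitarily equivalent to $Z\times S$. Therefore $X\times S\preceq Y\times S$, and symmetrically $Y\times S\preceq X\times S$. Lemma \ref{swindle}, applied twice, gives
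\[ X\times S\simeq(X\times S)\sqcup(Y\times S)\simeq Y\times S . \]
The corresponding algebras are those in (ii).

For (i), take $L=G$ and $X=G_0$, and suppose there is no orbit of dimension zero. Apply Lemma \ref{boxes} with $C_i=\supp\lambda_i$. Lemma \ref{local} gives $v_i:X\to T_i\times\T$ with $v_i^*v_i=\lambda_i^2$. Let $w_i$ be the composite
\[ X\times\T\stackrel{v_i\times1}{\rmap}T_i\times\T\times\T\simeq T_i\times\T\stackrel{v_u}{\rmap}T_i\times\RR\simeq V_i , \]
where $v_u$ belongs to the covering $\RR\to\T$ and to a real $u\in\Cc(\RR)$ with $\sum_nu(\tau+n)^2=1$. The range of $w_i$ is supported over a fixed compact subset of $V_i$. Extending by zero, we may therefore regard $w_i$ as an operator $X\times\T\to X$. We have $w_i^*w_i=\lambda_i^2$, and $w_i^*w_j=0$ for $i\neq j$ because the $V_i$ are disjoint. So the locally finite sum $\sum w_i$ is an isometry. By Lemma \ref{swindle} and (c),
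\[ X\simeq X\sqcup(X\times\T)=X\times(\mathrm{pt}\sqcup\T)\simeq X\times\T . \]

Conversely, let $\mathcal{O}$ be an orbit of dimension zero. It is countable, and $A=\Cc(G)$ acts on the space $V$ of finitely supported functions on $\mathcal{O}$ by
\begin{equation}\label{rep}
(a\phi)(y)=\int_{t(g)=y}a(g)\,\phi(s(g))\,dg .
\end{equation}
Finite supports are preserved because $t$ is locally constant on $s^{-1}(x)$ for $x\in\mathcal{O}$. Using functions supported near the units, one sees that $AV=V$ and that $A$ annihilates no non-zero vector. Hence multipliers of $A$ act on $V$, by $\mu(a\phi)=(\mu a)\phi$.

If $A\cong\K\ho A$, then $V$ is thus a unital $\M$-module of countable dimension. We show that this is impossible. Let $e_{mn}$ be the matrix units. If $e_{00}\phi=\phi\neq0$, then $x\mapsto(\sum x_ne_{n0})\phi$ embeds $\sq$ in $V$. Otherwise every $e_{nn}=e_{n0}e_{00}e_{0n}$ acts as zero. Then $\mathrm{diag}(0,1,2,\dots)-z$ acts invertibly for all $z\in\C$, so $V$ is a non-zero vector space over the field of rational functions. In both cases the dimension of $V$ is uncountable. \eop

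\section{Proof of the comparison theorem}\label{s5}

Let $k=\Q(i)$ and $\K^+=k\oplus\K\subset\M$. For a unital $\Q$-algebra $\Omega$ and a bimodule $M$, we write $H_*(\Omega;M)$ for algebraic Hochschild homology over $\Q$. We shall compute the homology of $\K\ho\Cc(G)$ relative to $\K^+$, and then show that $\K^+$ contributes nothing.

The first lemma is a version of Wodzicki's excision theorem \cite{Wo}, with the proof of \cite{GG}.

\begin{lem}\label{exc}
Let $I$ be an ideal in a unital $\Q$-algebra $\Omega_0$, and $M$ a flat right $\Omega_0$-module with $MI=M$. Then $(M\otimes I^{\otimes*},b')$ is acyclic. If $I$ is also an ideal in $\Omega$, and the right $I$-action on $M$ extends to an $\Omega$-bimodule structure, then $(M\otimes I^{\otimes*},b)\to(M\otimes\Omega^{\otimes*},b)$ is a quasi-isomorphism.
\end{lem}

\paragraph{Proof:} Consider a relation $\sum x_ic_i=0$ in $M$, with $c_i\in\Q\oplus I$. By flatness, $x_i=\sum y_jd_{ji}$ with $d_{ji}\in\Omega_0$ and $\sum_id_{ji}c_i=0$. Expanding the $y_j$ as elements of $MI$, we can arrange that $d_{ji}\in I$. So $M$ is flat over $\Q\oplus I$. The $b'$-complex computes $\Tor_*^{\Q\oplus I}(M,\Q)$, and is therefore acyclic.

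Now filter $M\otimes\Omega^{\otimes*}$ by allowing only the last $p$ factors to lie outside $I$. The successive quotients are shifts of $(M\otimes I^{\otimes*},b')\otimes\Omega/I\otimes\Omega^{\otimes p}$, which are acyclic. \eop

\begin{lem}\label{tor}
Let $V=\Cc(X)$ and $W=\Cc(Y)$ for manifolds $X$ and $Y$. The product in $\K$ induces an isomorphism
\[ (\K\ho V)\otimes_{\K^+}(\K\ho W)\cong\K\ho V\ho W , \]
and the higher $\Tor$ groups vanish. If $X$ is Hausdorff, then $\K\ho V$ is a flat right $\K^+$-module.
\end{lem}

\paragraph{Proof:} Let $Y$ be Hausdorff. A diagonal matrix $d\in\K$ with positive entries acts injectively on $\K\ho W$. Any finite subset of $\K\ho W$ lies in $d(\K\ho W)$ for some such $d$, because countably many rapidly decreasing sequences are dominated by a single one. In particular, $\K$ is the directed union of the free right modules $d\K^+$, so it is flat. It also follows that $\K\otimes_{\K^+}(\K\ho W)=\K\ho W$. By (\ref{MV}) and right exactness, this equality extends to all $Y$. This proves the lemma for $V=\C$.

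The identification $\sq\ho\sq\cong\sq$ gives an isomorphism of right modules $\K\ho\sq\cong\K$, compatible with the product maps. So the lemma holds for $V=\sq$, for direct sums of copies of $\sq$, and for their continuous retracts. This covers Hausdorff $X$. In general, (\ref{MV}) for a Hausdorff cover of $X$ gives a flat resolution of $\K\ho V$. Tensoring it with $\K\ho W$ yields the Mayer--Vietoris resolution of $\K\ho V\ho W$. \eop

The main point is the computation of $H_*(\K^+;\K\ho W)$ in Lemma \ref{key}. It uses the fact that block sums of matrices allow one to sum rapidly convergent series of homology classes. The framework below, and the use of binary expansions and of tails in Lemmas \ref{digits} and \ref{tails}, are adapted from \cite{CS}.

\paragraph{Summable sheaves:} By a \emph{sheaf} we mean a contravariant functor $\Phi$ from countable sets to $k$-vector spaces with $\Phi(J\sqcup J')=\Phi(J)\oplus\Phi(J')$. Sheaves form an abelian category, in which exactness is checked on each $J$. A Fr\'echet space $E$ defines the sheaf $\un E$ of bounded maps $J\to E$.

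Let $\Lambda(J)$ be the ring of maps $J\to k$ with finite image. Every $\Phi(J)$ is a $\Lambda(J)$-module, and tensor products of sheaves are taken over $\Lambda$. Since $\Lambda(J)$ is a directed union of finite products of copies of $k$, this tensor product is exact. For the same reason, Hochschild homology over $\Q$ can be computed relative to $\Lambda(J)$ \cite[1.2.13]{Lo}.

For a countable set $I$, put $\Phi^I(J)=\Phi(I\times J)$. This exact functor is right adjoint to the exact functor $-\otimes k[I]$, where $k[I]$ is the sheaf freely generated by the maps $J\to I$. The adjunction therefore passes to $\Ext$ groups. Every sheaf has a resolution by direct sums of sheaves $k[I]$.

A \emph{weight} is a non-increasing, rapidly decreasing sequence $w$ of positive rationals, with $w_0=1$, whose ratios $\rho_n=w_{n+1}/w_n$ take finitely many values. Every rapidly decreasing sequence is $O(w^2)$ for some weight $w$. Indeed, up to a constant, its square root is dominated by a non-increasing, rapidly decreasing sequence $d$ of powers of $2$ with $d_0=1$, and we can take $w_n=\max_{m\leq n}2^{m-n}d_m$.

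Let $\ev:\Phi^\N\to\Phi$ be restriction to $n=0$, and let $\theta_w=1-\rho\cdot\mathrm{shift}$ act on $\Phi^\N$. In terms of sequences, $(\theta_w\xi)_n=\xi_n-\rho_n\xi_{n+1}$. We call $\Phi$ \emph{summable} if for each weight $w$ there is a morphism
\[ \Sigma_w:\Phi^\N\rmap\Phi\qquad\text{with}\qquad\Sigma_w\theta_w=\ev . \]
The model is $\Sigma_w\xi=\sum w_n\xi_n$. Since $\ev$ and $\theta_w$ are natural, a chain map $\phi:X\to Y^\N$ and a class $e\in\Ext^p(Y,\Phi)$ then satisfy
\begin{equation}\label{sum}
e\circ\ev\circ\phi=\Sigma_w\circ e^\N\circ\theta_w\circ\phi .
\end{equation}

A non-negative chain complex $X$ of sheaves is \emph{negligible} if $\Ext^*(X,\Phi)=0$ for all summable $\Phi$. This property is preserved by cones, direct sums, and totalization of first quadrant double complexes. It is therefore preserved by directed colimits, which have a standard resolution by direct sums. It is also preserved by tensoring with $k[I]$, because $\Phi^I$ is summable if $\Phi$ is, and hence by tensoring with any sheaf.

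\begin{lem}\label{digits}
The sheaf $\un\C/\Lambda$ is negligible.
\end{lem}

\paragraph{Proof:} Let $\B=\Lambda^\N$, and put $\delta(\varepsilon)_n=\varepsilon_n-\frac12\varepsilon_{n+1}$ and $\pi(\varepsilon)=\sum2^{-n}\varepsilon_n$. We claim that
\[ 0\rmap\B\stackrel{\delta}{\rmap}\B\stackrel{\pi}{\rmap}\un\C/\Lambda\rmap0 \]
is exact. The map $\delta$ is injective on bounded sequences, $\pi$ is onto by binary expansion, and $\pi\delta(\varepsilon)=\varepsilon_0$ lies in $\Lambda$. Suppose $\pi(\varepsilon)\in\Lambda(J)$, and put $y_n=\sum_{m\geq n}2^{n-m}\varepsilon_m$. These functions are uniformly bounded. They take values in $k$ and have a common denominator, since $y_{n+1}=2(y_n-\varepsilon_n)$. Thus $y\in\B(J)$ and $\delta y=\varepsilon$, which proves the claim.

Let $w_n=2^{-n}$, and let $\beta:\B\to\B^\N$ be pullback along the addition of $\N$. Then $\ev\,\beta=\id$ and $\theta_w\beta=\beta\delta=\delta^\N\beta$. For $\Phi$ summable and $e\in\Ext^p(\B,\Phi)$, put $e'=\Sigma_we^\N\beta$. By (\ref{sum}) we have $e'\delta=e$, and also $(e\delta)'=e'\delta=e$. So $\delta$ induces a bijection on $\Ext^p(\B,\Phi)$ for all $p$. \eop

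\begin{lem}\label{tails}
For every Fr\'echet space $E$, the cone $N$ of $\un E\otimes\un\sq\to\un{E\ho\sq}$ is negligible.
\end{lem}

\paragraph{Proof:} The cone $Q$ of the product $\un E\otimes\un\C\to\un E$ is negligible, because this map has a section with cokernel $\un E\otimes(\un\C/\Lambda)$.

The elements of $E\ho\sq$ are the rapidly decreasing sequences $x=(x_n)$ in $E$. Let $E_w\subset\un{E\ho\sq}$ be the subsheaf of families for which the $x_n/w_n$ form a bounded subset of $E$. Since $E$ has countably many defining seminorms, these subsheaves exhaust $\un{E\ho\sq}$. So $N$ is the directed union of the cones $N_w$ of $\un E\otimes\C_w\to E_w$. We show that the inclusion $N_{w^2}\to N_w$ induces zero on $\Ext^*(-,\Phi)$ for summable $\Phi$.

Let $x_{\geq n}$ be the sequence $x$ with its terms of index less than $n$ replaced by zero. The formula $x\mapsto(x_{\geq n}/w_n)_n$ defines maps $E_{w^2}\to(E_w)^\N$ and $\C_{w^2}\to(\C_w)^\N$. Together they give a chain map $\phi:N_{w^2}\to(N_w)^\N$, and $\ev\,\phi$ is the inclusion. If $\delta_n$ denotes the $n$-th basis vector of $\sq$, then $\theta_w\phi$ is given by $x\mapsto(x_n\delta_n/w_n)_n$. Its adjoint therefore factors as
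\[ N_{w^2}\otimes k[\N]\rmap Q\otimes k[\N]\rmap N_w , \]
by the formulas $x\otimes[n]\mapsto(x_n/w_n^2)\otimes[n]$ and $y\otimes[n]\mapsto w_ny\,\delta_n$. Here $n$ stands for any map $J\to\N$, and the formulas are applied to both $E$ and $\C$. The middle complex is negligible. Hence $e^\N\theta_w\phi=0$ for every $e\in\Ext^p(N_w,\Phi)$, and (\ref{sum}) shows that $e$ restricts to zero on $N_{w^2}$.

Now let $w^{(1)},w^{(2)},\dots$ be weights with $w^{(r)}=O((w^{(r+1)})^2)$. By Milnor's exact sequence, $\bigcup_rN_{w^{(r)}}$ is negligible. Such unions form a directed family which exhausts $N$, so $N$ is negligible. \eop

\begin{lem}\label{key}
Let $W=\Cc(X)$ for any manifold $X$. Then $H_p(\K^+;\K\ho W)=0$ for $p>0$, and the trace identifies $H_0(\K^+;\K\ho W)$ with $W$.
\end{lem}

\paragraph{Proof:} Using direct sums, retracts and (\ref{MV}), it suffices to treat $W=\sq$. Put $M=\K\ho\sq$. Let $\un\M(J)$ be the algebra of families in $\M$ which are equicontinuous together with their adjoints. Consider the three Hochschild complexes of sheaves
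\[ C_n=\un M\otimes\un\K^{\otimes n},\qquad\widehat C_n=\un{M\ho\K^{\ho n}},\qquad D_n=\un M\otimes\un\M^{\otimes n}, \]
with the natural maps $C\to\widehat C$ and $C\to D$. Since $\K\cong\sq$ as a Fr\'echet space, repeated use of Lemma \ref{tails} shows that the cone of each $C_n\to\widehat C_n$ is negligible. So the cone of $C\to\widehat C$ is negligible.

We claim that the homology sheaves $\Phi(J)=H_p(\un\M(J);\un M(J))$ of $D$ are summable. Identify $\sq\ho\sq$ with $\sq$ by a bijection $\N\times\N\to\N$ which is polynomially bounded in both directions. Then block sums define a homomorphism and a compatible bimodule map
\begin{align*}
\un\M(\N\times J)&\rmap\un\M(J), & a&\mapsto\textstyle\bigoplus_na_n,\\
\un M(\N\times J)&\rmap\un M(J), & m&\mapsto\textstyle\bigoplus_nw_nm_n .
\end{align*}
They are natural in $J$, and we let $\Sigma_w$ be the induced map on homology. Let $v_0,v_1\in\M$ be the inclusion of the zeroth block and the shift of the blocks. These are isometries with orthogonal ranges, and
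\begin{align*}
\textstyle\bigoplus a_n&=v_0a_0v_0^*+v_1\bigl(\textstyle\bigoplus a_{n+1}\bigr)v_1^*,\\
\textstyle\bigoplus w_nm_n&=v_0m_0v_0^*+v_1\bigl(\textstyle\bigoplus w_n\rho_nm_{n+1}\bigr)v_1^* .
\end{align*}
The Hochschild homology of a product of two unital algebras is the direct sum of their homologies, so the two summands contribute additively. Moreover, conjugation by an isometry $v$ is homotopic to the identity, through
\[ (m,a_1,\dots,a_p)\mapsto\sum_{j=0}^p(-1)^j(mv^*,va_1v^*,\dots,va_jv^*,v,a_{j+1},\dots,a_p). \]
Therefore $\Sigma_w=\ev+\Sigma_w\circ(\rho\cdot\mathrm{shift})$, which is the claim.

Fix $p$. The truncation $\tau_{\leq p}D$ is a finite extension of shifts of summable sheaves. Hence the map $C\to\tau_{\leq p}D$ factors through $\widehat C$ in the derived category. Evaluating at a point, we find that
\[ H_p(\K^+;M)\rmap H_p(\M;M) \]
factors through the natural map to $H_p(\widehat C(\mathrm{pt}))$. By Lemmas \ref{exc} and \ref{tor}, the displayed map is an isomorphism, since both sides are computed by $M\otimes\K^{\otimes*}$. So $H_p(\K^+;M)$ injects into $H_p(\widehat C(\mathrm{pt}))$.

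Finally, write $\K=\sq\ho\sq$ and regroup the factors cyclically. Then $\widehat C_n(\mathrm{pt})=W\ho(\sq\ho\sq)^{\ho(n+1)}$, and the $j$-th face applies the pairing $\sq\ho\sq\to\C$ to the $j$-th pair. Inserting $\delta_0\otimes\delta_0$ as a new first pair contracts this complex onto $W$, which sits in degree zero by means of the trace. The trace is onto, and the lemma follows. \eop

\paragraph{Proof of Theorem \ref{t3}:} Let $A=\Cc(G)$ and $B=\K\ho A$. Let $\Omega=\K^+\oplus B$ be the unital algebra in which $B$ is an ideal and $\K^+$ acts on the factor $\K$.

We first check that Lemma \ref{exc} applies to $I=M=B$. Take $O$ and $\sigma$ from Lemma \ref{section}, with $X=Y=Z=G_0$, and let $U=\K\ho\Cc(O)$. By Lemma \ref{tor}, $U$ is flat over $\K^+$, and $\id\ho\sigma$ is a right $\Omega$-linear map
\[ B\rmap\K\ho\Cc(O)\ho A=U\otimes_{\K^+}B\subset U\otimes_{\K^+}\Omega . \]
Multiplication is a left inverse. So $B$ is a retract of a flat right $\Omega$-module, and $B=B^2$. Consequently $B$ is $H$-unital over $\Q$, and its algebraic Hochschild complex computes $H_*(\Omega;B)$.

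Next consider the normalized bar resolution of $\Omega$ relative to $\K^+$. Its terms are
\[ P_q=\Omega\otimes_{\K^+}B_q\otimes_{\K^+}\Omega , \]
where $B_q$ is the $q$-th tensor power of $B$ over $\K^+$. By Lemma \ref{tor}, $B\otimes_{\K^+}B_q=\K\ho A^{\ho(q+1)}$, and all the tensor products over $\K^+$ occurring here agree with the derived ones. Change of rings gives
\[ \Tor_p^{\Omega\otimes\Omega^{\mathrm{op}}}(P_q,B)=H_p\bigl(\K^+;\K\ho A^{\ho(q+1)}\bigr). \]
By Lemma \ref{key}, this is zero for $p>0$, and is $A^{\ho(q+1)}$ for $p=0$. Thus $P_*$ is an acyclic resolution, and the projection of the absolute bar resolution onto $P_*$ remains a quasi-isomorphism after tensoring with $B$.

On $B^{\otimes(q+1)}$, the resulting map is the surjection $\tau c$ onto $A^{\ho(q+1)}$, where $\tau:B^{\ho(q+1)}\to A^{\ho(q+1)}$ is given by
\[ \tau(\kappa_0\otimes a_0,\dots,\kappa_q\otimes a_q)=\tr(\kappa_0\cdots\kappa_q)\,(a_0,\dots,a_q). \]
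This map commutes with the faces and the cyclic operators. In particular, the differential induced on $A^{\ho(q+1)}$ is the usual $b$. Hence $\tau c$ induces isomorphisms in all three homologies, which is the first assertion.

The map $\tau$ is left inverse to $\Ad v$, where $v:G_0\to G_0\times\T$ is the isometry of type (a) with $u=1$. By Lemma \ref{iso}, $\tau$ induces isomorphisms, and hence so does the comparison map of $G\times R$. If $G$ has no orbit of dimension zero, the unitary $G_0\simeq G_0\times\T$ of Section \ref{s4} identifies the comparison maps of $G$ and $G\times R$. \eop

\paragraph{Proof of Proposition \ref{p1}:} Let $\mathcal{O}$ be a closed orbit of dimension zero. Being countable and closed, it has an isolated point. The saturation of a neighborhood isolates this point from no other orbit, but translating along local bisections shows that all points of $\mathcal{O}$ are isolated in $\mathcal{O}$. So compact sets meet $\mathcal{O}$ in finite sets, and (\ref{rep}) defines a homomorphism $\pi:\Cc(G)\to M_\infty(\C)$. A suitable function $a$ supported near a unit of $\mathcal{O}$ has $\pi(a)=e_{00}$. For a transcendental number $z$, the cycle $za\otimes a-a\otimes za$ is annihilated by $c$. But $\pi$, followed by the generalized trace, sends it to $-dz\neq0$ in $HH_1^{\alg}(\C)=\Omega^1_{\C/\Q}$. \eop

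\begin{rmk}\rm
For a Morita equivalence between any two smooth groupoids, we have obtained isomorphisms
\[ HC^{\alg}_*(\Cc(G\times R))\stackrel{\tau c}{\rmap}HC_*(\Cc(G))\rmap HC_*(\Cc(L))\longleftarrow HC_*(\Cc(H)), \]
and likewise for $HH_*$ and $HP_*$. None of them involves a choice. The resulting isomorphism between the groups of $G$ and $H$ is compatible with composition of equivalences, as one sees by applying Lemma \ref{iso} to the linking groupoid of three groupoids. If $H$ is the pullback of $G$ along a surjective submersion $p:X\to G_0$, the same lemma shows that the homomorphism
\[ \Cc(G)\rmap\Cc(H),\qquad a\mapsto\bigl((x,g,y)\mapsto u(x)\,a(g)\,\overline{u(y)}\bigr), \]
induces isomorphisms in the continuous homologies, for any $u$ as in (a) with $p_!(|u|^2)=1$.
\end{rmk}

\end{document}
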